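\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{From rigid translations to general deformations: exact memory of the
exchange-correlation potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exchange-correlation potential of time dependent density functional
theory follows an accelerated translation of the density without any memory.
We obtain the corresponding law for a small smooth deformation of the ground
state of an atom, molecule or three dimensional quantum dot. The potential
acquires a retarded part which depends only on the strain. Its memory
function starts as $4I\sqrt{2\pi t}$, where $I$ is the integral of the
on-top pair density times a universal positive definite quadratic form in the
strain. Neither weak interaction nor slow variation of the density is
assumed. The $\omega^{-3/2}$ tail of the exchange-correlation kernel, known
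from perturbation theory in the uniform gas, is thereby extended to
inhomogeneous systems with its exact coefficient. For two electrons we prove
that every density variation other than a translation has memory. It follows
that generalized translational invariance cannot be extended to the flow of
any nonuniform vector field.
\end{abstract}

\maketitle

Time dependent density functional theory \cite{RG} places all the many-body
effects of electron dynamics in the exchange-correlation (xc) potential
$V_{xc}[\rho;\vec r,t]$, which depends on the whole history of the density.
This memory is ignored in most applications, and the attempts to include it
are guided by a short list of exact conditions \cite{Reviews}. One of the
most important is due to Vignale \cite{V95}. He showed that for
$\rho'(\vec r,t)=\rho(\vec r+\vec x(t),t)$, with an arbitrary $\vec x(t)$
starting from rest,
\begin{equation}
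V_{xc}[\rho';\vec r,t]=V_{xc}[\rho;\vec r+\vec x(t),t],
\label{gti}
\end{equation}
and that this symmetry accounts for Dobson's harmonic potential theorem
\cite{Dobson}. Equation~(\ref{gti}) has led to the viscoelastic current
functional \cite{VK} and to several constructions in co-moving frames
\cite{Comoving}. However, it concerns only three of the infinitely many ways
in which a density can move. It does not say what happens for the others, or
whether some of them obey a similar law.

For general motions of a strongly inhomogeneous system, the closest exact
result known to us is the infinite frequency limit of the xc kernel $f_{xc}$,
found by Nazarov, Tokatly, Pittalis and Vignale \cite{NTPV}. This is the
instantaneous part of the response. Knowledge of the retarded part comes
mostly from the uniform or weakly nonuniform \cite{NVC} electron gas. In the
uniform gas, second order perturbation theory gives
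${\rm Im}\,f_{xc}\simeq-(23\pi/15)\,\omega^{-3/2}$ at high frequency and long
wavelength \cite{GL,GK,NCT}. It is also known that the probability of finding
two particles at the same point controls the large momentum tails of Coulomb
systems \cite{Contact} and the high frequency viscosity of Fermi gases with
zero range forces \cite{TR}, and that Coulomb cusps spoil Taylor expansions
in time \cite{Cusps}.

In this paper we calculate the leading retarded term exactly, for
inhomogeneous systems at full Coulomb coupling and with point nuclei allowed.
The result, eq.~(\ref{main}) below, is a local and nonnegative functional of
the strain. We then prove the converse of eq.~(\ref{gti}): translations are
the only flows that $V_{xc}$ always follows without memory.

Let us first specify the systems. In atomic units, and without magnetic
field, the Hamiltonian is
\begin{equation}
H=T+\sum_iV_0(\vec r_i)+\sum_{i<j}\frac1{r_{ij}},\qquad
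V_0(\vec r)=-\sum_a\frac{Z_a}{|\vec r-\vec C_a|}+U(\vec r),
\label{H}
\end{equation}
where $T=-\frac12\sum_i\nabla_i^2$. There are finitely many nuclei, possibly
none. The potential $U$ is bounded below and locally Lipschitz, with a
polynomially bounded gradient. We fix the numbers of up and down electrons
and use real wave functions of the $3N$ coordinates, antisymmetric within
each spin. The lowest eigenvalue $E$ is assumed to be isolated and
nondegenerate, with normalized eigenfunction $\Psi$ and density $\rho$. The
on-top pair density is
\begin{equation}
P(\vec r)=\Big\langle\sum_{i\ne j}\delta(\vec r-\vec r_i)\,
\delta(\vec r-\vec r_j)\Big\rangle .
\label{P}
\end{equation}
By ``two electrons'' we always mean one of each spin. In that case the
Kohn-Sham (KS) system has the single orbital $\sqrt{\rho/2}$, and we assume
nothing more. In all other cases we assume that $\rho$ is also the density of
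an isolated nondegenerate ground state of noninteracting electrons, in a
potential of the same class as $V_0$.

We write $A=H-E$ and $\hat v=\sum_iv(\vec r_i)$. The Laplace transform of the
density response function, which is its value at the imaginary frequency
$is$, $s>0$, is given by
\begin{equation}
\langle v,\chi(is)v\rangle=
-2\Big\langle\hat v\Psi,\frac{A}{A^2+s^2}\,\hat v\Psi\Big\rangle .
\label{chi}
\end{equation}
For an integrable density variation $n(\vec r)$ we define
$K=-\langle n,\chi^{-1}n\rangle$ by
\begin{equation}
K(s)=\sup_v\Big[2\int nv\,d\vec r+\langle v,\chi(is)v\rangle\Big],
\label{K}
\end{equation}
where $v$ runs over bounded functions. This is the usual inverse whenever $n$
is produced by some potential, and it does not require that such a potential
exist. When $K$ and its KS counterpart are finite, the matrix element of the
xc kernel is
\begin{equation}
F(s)\equiv\langle n,f_{xc}(is)\,n\rangle=K(s)-K_{KS}(s)
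-\iint\frac{n(\vec r)n(\vec r\,')}{|\vec r-\vec r\,'|}\,
d\vec r\,d\vec r\,' .
\label{F}
\end{equation}
Off-diagonal elements follow by polarization. If
$\delta\rho(\vec r,t)=\epsilon(t)n(\vec r)$, then $F$ is the ratio of the
Laplace transforms of $\int n\,\delta V_{xc}\,d\vec r$ and of $\epsilon$. We
call $n$ {\it memory free} if $F$ is a polynomial in $s$, as it must be if
$\delta V_{xc}(t)$ is determined by $\epsilon$ and finitely many of its
derivatives at the same time $t$. For a translation,
$n=-\vec a\cdot\nabla\rho$, eq.~(\ref{gti}) gives
$\delta V_{xc}=-\epsilon(t)\,\vec a\cdot\nabla V_{xc}$, and $F$ is constant.

We replace the constant vector $\vec a$ by a displacement field:
\begin{equation}
n=-\nabla\cdot(\rho\vec u),\qquad \vec u=\nabla\theta,\qquad
e_{\alpha\beta}=\partial_\alpha\partial_\beta\theta,\qquad
\sigma_{\alpha\beta}=e_{\alpha\beta}
-\tfrac13\delta_{\alpha\beta}\,{\rm tr}\,e .
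\label{def}
\end{equation}
Here $\theta$ is any smooth function which, together with each of its
derivatives, is polynomially bounded. The tensor $e$ is the strain and
$\sigma$ is its shear part. The choice of a gradient is natural, since among
all displacements giving the same $n$ it minimizes $\int\rho u^2$. Our main
result is that {\it for every deformation (\ref{def}), $F(s)$ is finite and,
as $s\to\infty$,}
\begin{equation}
F(s)=F_\infty-2\sqrt2\,\pi\,I\,s^{-3/2}+o(s^{-3/2}),
\label{main}
\end{equation}
{\it where}
\begin{equation}
I=\int P\,Q(e)\,d\vec r,\qquad
Q(e)=\frac19({\rm tr}\,e)^2
+\frac{32}{15}\,\sigma_{\alpha\beta}\sigma_{\alpha\beta}.
\label{I}
\end{equation}
Repeated cartesian indices are summed. The constant $F_\infty$ is the
instantaneous term studied in Ref.~\cite{NTPV}.

The derivation starts from a frequency dependent version of the constrained
search \cite{Levy}. Let ${\cal Q}$ be the space of wave functions
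$\xi\perp\Psi$ with $\langle\xi,A\xi\rangle<\infty$. Because of the gap,
$A^{-1}$ is bounded on the complement of $\Psi$. Each $\xi$ carries the first
order density $\delta\rho_\xi=2\langle\Psi,\hat\rho(\vec r)\xi\rangle$, and
we denote by ${\cal N}$ the closed subspace of ${\cal Q}$ on which
$\delta\rho_\xi=0$. Put $L_s=A+s^2A^{-1}$ and give ${\cal Q}$ the scalar
product $[\xi,\xi']=2\langle\xi,L_s\xi'\rangle$. The vectors
$\xi_v=A(A^2+s^2)^{-1}\hat v\Psi$ satisfy
\[
[\xi_v,\xi]=\int v\,\delta\rho_\xi\,d\vec r,\qquad
[\xi_v,\xi_v]=-\langle v,\chi(is)v\rangle .
\]
Their orthogonal complement is therefore ${\cal N}$. By the Riesz theorem,
$K$ is finite exactly when $n=\delta\rho_\xi$ for some $\xi\in{\cal Q}$. In
that case eq.~(\ref{K}) is the squared norm of the projection of $\xi$ on
${\cal N}^\perp$, so that
\begin{equation}
K(s)=\min_{\delta\rho_\xi=n}
\big[\,2\langle\xi,A\xi\rangle+2s^2\langle\xi,A^{-1}\xi\rangle\,\big],
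\label{search}
\end{equation}
with a unique minimizer.

For the deformation (\ref{def}) one admissible $\xi$ is obtained by
displacing every electron by $\vec u$, as in quantum continuum mechanics
\cite{TGVT}:
\begin{equation}
g=A\hat\theta\Psi=-D\Psi,\qquad
D=\sum_i\big[\vec u(\vec r_i)\cdot\nabla_i
+\tfrac12(\nabla\cdot\vec u)(\vec r_i)\big].
\label{g}
\end{equation}
Since $Ag=[D,H]\Psi$, evaluation of the commutator gives
$Ag=S\Psi+\hat w\Psi$, with
$w=\vec u\cdot\nabla V_0+\frac14\nabla^4\theta$ and
\begin{equation}
S=\sum_i\partial_{i\alpha}\,e_{\alpha\beta}(\vec r_i)\,\partial_{i\beta}
-\sum_{i<j}\frac{[\vec u(\vec r_i)-\vec u(\vec r_j)]\cdot\vec r_{ij}}
{r_{ij}^3}.
\label{S}
\end{equation}
All other admissible functions have the form $\xi=g-\zeta/2$ with
$\zeta\in{\cal N}$. Such a $\zeta$ is orthogonal to any one-body potential
acting on $\Psi$. Hence $\langle\zeta,A^{-1}g\rangle=0$ and
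\begin{equation}
\langle\zeta,Ag\rangle=\langle\zeta,S\Psi\rangle
\qquad(\zeta\in{\cal N}).
\label{comm}
\end{equation}
The Appendix checks that the Coulomb singularities do not invalidate these
steps. Using $2\langle g,A^{-1}g\rangle=\int\rho u^2$, we find
\begin{equation}
K(s)=s^2\!\int\rho u^2d\vec r+2\langle g,Ag\rangle-\Gamma(s),\qquad
\Gamma(s)=\sup_{\zeta\in{\cal N}}
\big[\,2\langle\zeta,S\Psi\rangle
-\tfrac12\langle\zeta,L_s\zeta\rangle\,\big].
\label{Gamma}
\end{equation}
The same formula holds in the KS system, without the second sum in $S$. The
terms proportional to $s^2$ cancel in eq.~(\ref{F}), leaving
\begin{equation}
F(s)=F_\infty-\Gamma(s)+\Gamma_{KS}(s).
\label{FG}
\end{equation}
The function $\Gamma$ is a memory function of the type introduced by Mori
\cite{Mori}. The operator $S$ is unchanged when a constant is added to
$\vec u$, and it vanishes for a translation. Thus the absence of memory
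implied by eq.~(\ref{gti}) is the case $e=0$ of eq.~(\ref{FG}).

For large $s$, $\Gamma$ is governed by the singularities of $S\Psi$. The
nuclear cusps produce singular terms that are one-body potentials acting on
$\Psi$, and these drop out of eq.~(\ref{Gamma}). When two electrons approach
each other at $\vec R$, with separation $\vec r$, the cusp factor $1+r/2$ of
$\Psi$ and the second sum in eq.~(\ref{S}) combine to give
$S\Psi\simeq e_{\alpha\beta}(\vec R)\,p_{\alpha\beta}(\vec r)\,\Psi$. The
function $p$ and its Fourier transform are
\begin{equation}
p_{\alpha\beta}(\vec r)
=\frac{\delta_{\alpha\beta}-2\hat r_\alpha\hat r_\beta}{r}
=2\partial_\alpha\partial_\beta r-\frac{\delta_{\alpha\beta}}r,\qquad
\tilde p_{\alpha\beta}(\vec k)
=\frac{4\pi}{k^2}\,(4\hat k_\alpha\hat k_\beta-\delta_{\alpha\beta}).
\label{p}
\end{equation}
The angular average of
$(4\hat k\cdot e\cdot\hat k-{\rm tr}\,e)^2
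=(4\hat k\cdot\sigma\cdot\hat k+\frac13{\rm tr}\,e)^2$ is $Q(e)$. A freely
moving pair, whose relative energy is $k^2$, would therefore contribute
\begin{equation}
\int\frac{d\vec k}{(2\pi)^3}\,
\frac{2k^2\,|e_{\alpha\beta}\tilde p_{\alpha\beta}|^2}{k^4+s^2}
=16\,Q(e)\int_0^\infty\frac{dk}{k^4+s^2}
=\frac{4\sqrt2\,\pi\,Q(e)}{s^{3/2}},
\label{pair}
\end{equation}
and the density of coincident pairs is $P/2$. We prove in the Appendix, by
matching upper and lower bounds, that neither the potentials nor the
constraint $\zeta\in{\cal N}$ modify this leading term:
\begin{equation}
\lim_{s\to\infty}s^{3/2}\,\Gamma(s)=2\sqrt2\,\pi I,\qquad
\Gamma_{KS}(s)=O(s^{-2}).
\label{key}
\end{equation}
The first relation involves no assumption on the KS system.
Equations~(\ref{FG}) and (\ref{key}) give eq.~(\ref{main}).

The result can be carried over to real time and real frequency. In the scalar
product $\frac12\langle\zeta,A\zeta'\rangle$ on ${\cal N}$, the functional
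(\ref{comm}) is represented by a vector $\beta$, and the form
$\frac12\langle\zeta,A^{-1}\zeta'\rangle$ by a bounded, positive, injective
operator $M$. Then $\Gamma$ is the expectation value of $(1+s^2M)^{-1}$ in
$\beta$, and the spectral theorem gives
$\Gamma(s)=\int d\nu(\omega)/(\omega^2+s^2)$ with a positive measure $\nu$.
The corresponding measure $\nu_{KS}$ has finite mass, by eq.~(\ref{key}).
Karamata's Tauberian theorem \cite{BGT} states that, for a positive measure
$\mu$ and $0<\gamma<1$, the limit $y^\gamma\int d\mu(x)/(x+y)\to C$ at
infinity implies $x^{\gamma-1}\mu([0,x])\to C\sin(\pi\gamma)/[\pi(1-\gamma)]$.
With $\gamma=3/4$ we obtain $\nu([0,\Omega])=8I\sqrt\Omega+o(\sqrt\Omega)$,
that is,
\begin{equation}
\int_0^\Omega\omega\,{\rm Im}\langle n,f_{xc}(\omega)n\rangle\,d\omega
=-4\pi I\sqrt\Omega+o(\sqrt\Omega).
\label{Im}
\end{equation}
In this averaged sense, which also covers discrete spectra,
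${\rm Im}\langle n,f_{xc}n\rangle\simeq-2\pi I\omega^{-3/2}$. In the time
domain eq.~(\ref{FG}) reads
\begin{equation}
\int n\,\delta V_{xc}(t)\,d\vec r
=F_\infty\,\epsilon(t)-\int_0^tm(t-t')\,\epsilon(t')\,dt',
\label{time}
\end{equation}
where $m(t)=\int\omega^{-1}\sin(\omega t)\,d(\nu-\nu_{KS})$. The KS part of
$m$ is $O(t)$. As $t\to0$ the measures $\sqrt t\,d\nu(x/t)$ converge on
bounded intervals to $4Ix^{-1/2}dx$, and their integrals of $1/x$ over
$x>x_0$ are uniformly $O(x_0^{-1/2})$. Since
$\int_0^\infty x^{-3/2}\sin x\,dx=\sqrt{2\pi}$, it follows that
\begin{equation}
m(t)=4I\sqrt{2\pi t}+o(\sqrt t).
\label{m}
\end{equation}

We turn to the converse of eq.~(\ref{gti}). A memory free deformation must
have $I=0$, and $Q$ is positive definite. Therefore {\it if $P>0$ on a dense
set, the only memory free deformations (\ref{def}) are the translations.} For
atoms and molecules ($U=0$) it is enough that $P$ not vanish identically.
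Indeed, near a configuration where two electrons and no other particles meet,
$\Psi=\Psi^{(1)}+r_{ij}\Psi^{(2)}$ with real analytic $\Psi^{(1)}$ and
$\Psi^{(2)}$ \cite{FHHS}. For a given pair these configurations form a
connected set, on which $\Psi$ is thus either identically zero or nonzero
almost everywhere.

For two electrons the conditions on $\theta$ can be removed altogether:
{\it an arbitrary density variation $n$ is memory free if and only if
$n=-\vec a\cdot\nabla\rho$.} Only the necessity remains to be shown. Here
$\Psi$ is positive and symmetric, and $K_{KS}$ is an affine function of
$s^2$, see eq.~(\ref{KS2}). If $n$ is memory free, $K$ is then a polynomial
in $s$. Equation~(\ref{search}) gives $0\le K(s)-K(0)\le Cs^2$, so $K$ too is
affine in $s^2$. Let $g$ now denote the minimizer of eq.~(\ref{search}) at
$s=1$, which is symmetric by uniqueness. The value of the bracket at $\xi=g$
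is an affine function of $s^2$ that lies above $K$ and touches it at $s=1$.
The two must coincide, and $g$ is the minimizer for all $s$. Hence
\begin{equation}
\langle\zeta,A^{-1}g\rangle=0\quad{\rm and}\quad
\langle\zeta,Ag\rangle=0\qquad{\rm for\ all\ }\zeta\in{\cal N}.
\label{two}
\end{equation}
For any smooth $\Phi$ of compact support, the function
$\zeta=\Psi^{-1}\partial_{1\alpha}\partial_{2\beta}\Phi$ belongs to
${\cal N}$. The first condition therefore says that all the mixed derivatives
$\partial_{1\alpha}\partial_{2\beta}$ of $\Psi^{-1}A^{-1}g$ vanish, so that
$A^{-1}g=\hat\theta\Psi$ for some function $\theta$. Part (e) of the Appendix
shows that the second condition then forces
$\partial_\alpha\partial_\beta\theta=0$. Thus
$g=-\vec a\cdot(\nabla_1+\nabla_2)\Psi$ and $n=-\vec a\cdot\nabla\rho$.

Suppose now that a law similar to eq.~(\ref{gti}) held for the flow of some
continuously differentiable vector field $\vec u$, not necessarily a
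gradient, run with an arbitrary amplitude $\epsilon(t)$. The law may include
weight factors and additive terms depending on $\epsilon(t)$ and its
derivatives. To first order in $\epsilon$ it would make
$-\nabla\cdot(\rho\vec u)$ memory free in every system. Take the hydrogen
molecule, which has an isolated ground state for any positions
$\vec C_1,\vec C_2$ of the protons \cite{Zhislin}. By the result just proved,
\[
\rho\,\nabla\cdot\vec u+(\vec u-\vec a)\cdot\nabla\rho=0
\]
for some $\vec a$. Near a proton, $\rho$ is $e^{-2|\vec r-\vec C_b|}$ times a
positive, continuously differentiable function [see eq.~(\ref{J})].
Approaching $\vec C_b$ from two opposite directions and subtracting, we find
$\vec u(\vec C_1)=\vec a=\vec u(\vec C_2)$. The two points are arbitrary, so
$\vec u$ is constant. {\it Generalized translational invariance does not
extend to time dependent rotations, dilations, or any other nonuniform flow.}

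Let us compare eq.~(\ref{Im}) with the approximations in use. If we formally
insert a uniform density and a longitudinal wave, we have $P=\rho^2g(0)$,
with $g(0)$ the pair correlation function at contact, and
$Q=\frac{23}{15}({\rm tr}\,e)^2$. This gives
\begin{equation}
{\rm Im}\,f_{xc}(\omega)\simeq-2g(0)\,\frac{23\pi}{15}\,\omega^{-3/2}.
\label{gas}
\end{equation}
For the noninteracting value $g(0)=1/2$ this is the perturbative result
\cite{GL,GK}, which provides an independent check of the coefficient. The
Gross-Kohn kernel \cite{GK} uses that coefficient at all densities. Applying
it to the relative density \cite{Dobson,V95} restores eq.~(\ref{gti}), but
does not in general give eq.~(\ref{Im}). Testing with a localized, rapidly
oscillating $\theta$ shows that agreement would require the uncorrelated
value $P=\rho^2/2$ everywhere.

The viscoelastic functional \cite{VK}, on the other hand, assigns to the
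displacement (\ref{def}) the dissipative term
$-\omega\int[\zeta_{xc}({\rm tr}\,e)^2
+2\eta_{xc}\sigma_{\alpha\beta}\sigma_{\alpha\beta}]\,d\vec r$. This form was
derived for slowly varying densities. Equation~(\ref{Im}) shows that it gives
the exact high frequency tail however rapidly the density varies, provided
that the bulk and shear viscosities behave as
\begin{equation}
\zeta_{xc}(\vec r,\omega)\simeq\frac{2\pi}9\,
\frac{P(\vec r)}{\omega^{5/2}},\qquad
\eta_{xc}(\vec r,\omega)\simeq\frac{32\pi}{15}\,
\frac{P(\vec r)}{\omega^{5/2}} .
\label{visc}
\end{equation}
A functional with these viscosities satisfies the new condition, and the only
input it needs is a ground state quantity.

We end with the limits of the analysis. Equation~(\ref{main}) holds to first
order in the deformation and at zero magnetic field. Except for two
electrons, it assumes the existence of a regular KS system. In a fully spin
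polarized state $P=0$, and we have shown only that the memory is weaker than
$s^{-3/2}$, without determining its leading term.

\bigskip
\noindent{\bf Appendix - Proof of eqs.~(\ref{comm}) and (\ref{key}), and of
the two-electron statements}
\medskip

We write $X$ for the $3N$ coordinates, ${\cal V}=A-T$ for the total potential
minus $E$, and $d(X)$ for the smallest of $1$, the $r_{ij}$ and the
$|\vec r_i-\vec C_a|$. We use repeatedly Hardy's inequality
$\|\xi/d\|\le C(\|\nabla\xi\|+\|\xi\|)$. It implies $T\le C(A+1)$, and so, by
the gap, $\|\nabla\xi\|^2+\|\xi\|^2\le C\langle\xi,A\xi\rangle$ on
${\cal Q}$. Let ${\cal R}$ be the class of functions $\phi$ such that
$(1+|X|)^l(|\phi|+|\nabla\phi|)$ is square integrable for every $l$. These
functions have finite energy. Since $1/d$ is locally square integrable,
${\cal R}$ contains every function for which $|\phi|+d\,|\nabla\phi|$ is
bounded and decays faster than any power.

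For a pair $i<j$ we use the coordinates $\vec r=\vec r_i-\vec r_j$ and $y$,
where $y$ consists of $\vec R=(\vec r_i+\vec r_j)/2$ and the positions of the
other electrons. Then $T=-\nabla_r^2+T_y$ and
$\nabla_i\cdot\nabla_j=\frac14\nabla_R^2-\nabla_r^2$. The value of $\Psi$ at
$\vec r=0$ is denoted by $\Psi_{ij}(y)$.

\medskip
{\it (a) Regularity of the ground state.} Following Ref.~\cite{HHS}, we
factor out the cusps. With a smooth cutoff $\kappa$ of compact support, equal
to 1 near the origin, put
\begin{equation}
\Psi=e^J\,\Xi,\qquad
J=\frac12\sum_{i<j}r_{ij}\,\kappa(r_{ij})
-\sum_{i,a}Z_a|\vec r_i-\vec C_a|\,\kappa(|\vec r_i-\vec C_a|).
\label{J}
\end{equation}
The functions $J$ and $\nabla J$ are bounded, and
$|\nabla\nabla J|\le C/d$. The Schr\"odinger equation becomes
\begin{equation}
\nabla^2\Xi=-2\nabla J\cdot\nabla\Xi
+\big(2{\cal V}-\nabla^2J-|\nabla J|^2\big)\,\Xi .
\label{Xi}
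\end{equation}
The Coulomb singularities cancel in $2{\cal V}-\nabla^2J$, which is locally
Lipschitz with polynomial bounds. The eigenfunction of an isolated eigenvalue
decays exponentially in the mean square \cite{CT}. The interior $L^p$
estimates \cite{GT}, applied to eq.~(\ref{Xi}) on unit balls, then show that
the local $W^{2,p}$ norms of $\Xi$ decay faster than any power, for every
finite $p$. In particular $\Xi$ is continuously differentiable, and $\Psi$
and $\nabla\Psi$ are bounded and rapidly decaying. The right hand side of
eq.~(\ref{Xi}) is now seen to belong to ${\cal R}$, and by the interior $L^2$
estimate so do all second derivatives of $\Xi$. Differentiating $e^J\Xi$ we
conclude that
\begin{equation}
\Psi,\qquad\nabla\Psi,\qquad
\nabla\nabla\Psi-(\nabla\nabla J)\Psi\qquad\mbox{belong to }{\cal R}.
\label{reg}
\end{equation}

\medskip
{\it (b) The singular part of $S\Psi$.} By eq.~(\ref{reg}), $g=-D\Psi$
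belongs to ${\cal R}$, hence to ${\cal Q}$. The identity
$Ag=S\Psi+\hat w\Psi$ holds for distributions, because ${\cal V}\Psi$ has a
locally integrable gradient. The function $S\Psi$ is square integrable, and
$|\hat w\Psi|$ is at most $d^{-2}$ times a bounded, rapidly decaying
function. By Hardy's inequality the identity may therefore be tested against
any $\zeta\in{\cal Q}$, and each integral $\int\zeta\,w(\vec r_i)\Psi$
converges absolutely. For $\zeta\in{\cal N}$ their sum is
$\frac12\int w\,\delta\rho_\zeta=0$. This proves eq.~(\ref{comm}).

Equation~(\ref{reg}) also shows that, up to a function in ${\cal R}$, the
first sum in $S\Psi$ equals
$\sum_ie_{\alpha\beta}(\vec r_i)
(\partial_{i\alpha}\partial_{i\beta}J)\Psi$. The nuclear part of $J$
contributes $\hat w'\Psi$, where $w'$ is a one-body function with
$1/|\vec r-\vec C_a|$ singularities. For each pair, the remaining part of $J$
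and the second sum in $S$ give
\[
\Big\{\tfrac12\big[e_{\alpha\beta}(\vec r_i)+e_{\alpha\beta}(\vec r_j)\big]
\,\partial_\alpha\partial_\beta(r\kappa)
-\frac{[\vec u(\vec r_i)-\vec u(\vec r_j)]\cdot\vec r}{r^3}\Big\}\Psi .
\]
We expand $e$ and $\vec u$ about $\vec R$ and replace the Lipschitz function
$\Psi$ by $\Psi_{ij}$. The error is bounded, has a gradient $O(1+1/r)$, and
decays rapidly, so it lies in ${\cal R}$. Thus
\begin{equation}
S\Psi=B+\hat w'\Psi+b,\qquad
B=\sum_{i<j}B_{ij},\qquad
B_{ij}=c^{ij}_{\alpha\beta}(y)\,\kappa(r)\,p_{\alpha\beta}(\vec r),
\label{split}
\end{equation}
with $b\in{\cal R}$. The coefficients
$c^{ij}_{\alpha\beta}=e_{\alpha\beta}(\vec R)\Psi_{ij}(y)$ are Lipschitz and,
with their gradients, rapidly decaying. Each of the three terms has the
antisymmetry of $\Psi$.

Let $\Gamma[\phi]$ be the supremum in eq.~(\ref{Gamma}) with $\phi$ in place
of $S\Psi$. Optimizing the amplitude of $\zeta$ shows that
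$\Gamma[\phi]^{1/2}$ is a seminorm, and dropping the constraint gives
\begin{equation}
\Gamma[\phi]\le2\Big\langle\phi,\frac A{A^2+s^2}\,\phi\Big\rangle .
\label{drop}
\end{equation}
Hence $\Gamma[b]\le2\langle b,Ab\rangle/s^2$, while
$\Gamma[\hat w'\Psi]=0$. It follows that
$\Gamma(s)^{1/2}=\Gamma[B]^{1/2}+O(1/s)$. In a KS system with a potential of
the class (\ref{H}) the term $B$ is absent, which proves
$\Gamma_{KS}=O(s^{-2})$. The two-electron KS system is treated in (e). It
remains to calculate $\Gamma[B]$.

\medskip
{\it (c) Upper bound.} Let $G_0=2T/(T^2+s^2)$. Let $\vec k$ and $q$ be the
momenta conjugate to $\vec r$ and $y$, and $\tau_q$ the eigenvalue of $T_y$.
Then
\[
\langle B_{ij},G_0B_{ij}\rangle=\int\frac{dq\,d\vec k}{(2\pi)^{3N}}\,
\big|\tilde c^{\,ij}_{\alpha\beta}(q)\,
\widetilde{\kappa p}_{\alpha\beta}(\vec k)\big|^2\,
\frac{2(k^2+\tau_q)}{(k^2+\tau_q)^2+s^2}.
\]
The function $\widetilde{\kappa p}$ is bounded by $C/(1+k^2)$, and it differs
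from $\tilde p$ by $o(k^{-2})$ at large $k$. The term $\tau_q$ in the
numerator contributes $O(s^{-2})$, because $\nabla c^{ij}$ is square
integrable. In the other term we substitute $\vec k\to\sqrt s\,\vec k$. After
multiplication by $s^{3/2}$ the integrand is dominated by the integrable
function $C|\tilde c^{\,ij}(q)|^2/[k^2(k^4+1)]$, and eq.~(\ref{pair}) gives
\[
s^{3/2}\langle B_{ij},G_0B_{ij}\rangle\to
4\sqrt2\,\pi\int\Psi_{ij}^2\,Q(e(\vec R))\,dy .
\]
By the same domination, the momenta outside the region $|q|\le s^{1/4}$,
$k\ge s^{1/3}$ (in the original variables) contribute only $o(s^{-3/2})$.
Inside this region the electrons $i$ and $j$, and no others, have momenta
exceeding $\frac12s^{1/3}$ when $s$ is large. The regions of different pairs
are therefore disjoint, and by the Schwarz inequality the cross terms between
different pairs are $o(s^{-3/2})$. Summing over pairs and using
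eq.~(\ref{P}),
\begin{equation}
s^{3/2}\langle B,G_0B\rangle\to2\sqrt2\,\pi I .
\label{free}
\end{equation}

To restore the potentials, put $\phi_s=(T+is)^{-1}B$. The resolvent is the
convolution with a kernel of $L^1$ norm $O(1/s)$ that decays exponentially on
the scale $s^{-1/2}$. Hence $\|(1+|X|)^l\phi_s\|=O(1/s)$ for every $l$.
Moreover $\|\nabla\phi_s\|^2=\langle B,G_0B\rangle=O(s^{-3/2})$, and so
$\|{\cal V}\phi_s\|=O(s^{-3/4})$ by Hardy's inequality. Two applications of
the resolvent identity give
\[
\big|\langle B,[(A+is)^{-1}-(T+is)^{-1}]B\rangle\big|
\le\|\phi_s\|\,\|{\cal V}\phi_s\|+s^{-1}\|{\cal V}\phi_s\|^2=O(s^{-7/4}).
\]
Taking the real part and using eqs.~(\ref{drop}) and (\ref{free}), we obtain
$\limsup s^{3/2}\Gamma[B]\le2\sqrt2\,\pi I$.

\medskip
{\it (d) Lower bound.} We need trial functions that carry exactly no density.
Let $O_{ij}$ be the open set of $y$ for which $\Psi_{ij}\ne0$, no other pair
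coincides, and no electron is at a nucleus. Choose smooth functions
$\Phi_{ij}(y,\vec x)$ with compact support in $O_{ij}\times\mathbb R^3$,
which are mapped into each other by permutations of electrons of equal spin.
Define
\begin{equation}
\Phi^s_{ij}=s^{-3/2}\,\Phi_{ij}(y,\sqrt s\,\vec r),\qquad
\zeta_s=\frac1\Psi\sum_{i<j}\nabla_i\cdot\nabla_j\,\Phi^s_{ij},\qquad
\eta_s=\frac1\Psi\sum_{i<j}\Phi^s_{ij}.
\label{trial}
\end{equation}
For large $s$ the terms are supported in disjoint tubes of radius
$O(s^{-1/2})$ and volume $O(s^{-3/2})$, on which $|\Psi|$ is bounded below.
Thus $\zeta_s$ and $\eta_s$ are Lipschitz and have the antisymmetry of
$\Psi$. In calculating $\delta\rho_{\zeta_s}$, each term
$\nabla_i\cdot\nabla_j\Phi^s_{ij}$ is integrated over at least one of
$\vec r_i$ and $\vec r_j$, and gives zero. Hence $\zeta_s\in{\cal N}$.

Put $\Lambda_{ij}=\Phi_{ij}/\Psi_{ij}$. In the tube of the pair $ij$, with
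$\vec x=\sqrt s\,\vec r$, we have
\[
\zeta_s=-s^{-1/2}\nabla_x^2\Lambda_{ij}+O(s^{-1}),\qquad
\nabla_r\zeta_s=-\nabla_x\nabla_x^2\Lambda_{ij}+O(s^{-1/2}),\qquad
\nabla_y\zeta_s=O(s^{-1/2}),
\]
and similar estimates for $\eta_s$. In this tube ${\cal V}=O(1/r)$, and the
terms of $B$ other than $B_{ij}$ are bounded. With norms taken over
$(y,\vec x)$, it follows that
\begin{align}
s^{3/2}\langle\zeta_s,B\rangle&\to-\sum_{i<j}\int
(\nabla_x^2\Lambda_{ij})\,c^{ij}_{\alpha\beta}(y)\,
p_{\alpha\beta}(\vec x)\,dy\,d\vec x,\label{l1}\\
s^{3/2}\langle\zeta_s,A\zeta_s\rangle&\to
\sum_{i<j}\|\nabla_x\nabla_x^2\Lambda_{ij}\|^2,\label{l2}\\
s^{7/2}\langle\eta_s,A\eta_s\rangle&\to
\sum_{i<j}\|\nabla_x\Lambda_{ij}\|^2.\label{l3}
\end{align}
To estimate $\langle\zeta_s,A^{-1}\zeta_s\rangle$ we compare $\zeta_s$ with
$A\eta_s$. Since $\nabla^2\Psi=2{\cal V}\Psi$, in each tube
\[
\Psi A\eta_s=T\Phi^s_{ij}+\nabla\Phi^s_{ij}\cdot\nabla\ln|\Psi|
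+\big(2{\cal V}-|\nabla\ln|\Psi||^2\big)\Phi^s_{ij}.
\]
The term $-\nabla_r^2\Phi^s_{ij}$ cancels in $A\eta_s-\zeta_s$, and what is
left is bounded by $Cs^{-3/2}(\sqrt s+1/r)$. Therefore
$\|d\,(A\eta_s-\zeta_s)\|=O(s^{-9/4})$. For $\xi\in{\cal Q}$, the
inequalities of Schwarz and Hardy now give
\[
|\langle\zeta_s,\xi\rangle|\le
\big[\langle\eta_s,A\eta_s\rangle^{1/2}+Cs^{-9/4}\big]\,
\langle\xi,A\xi\rangle^{1/2}.
\]
Thus $\langle\zeta_s,A^{-1}\zeta_s\rangle^{1/2}$ does not exceed the square
bracket, in which the second term is negligible on the scale $s^{-7/4}$ of
eq.~(\ref{l3}). We insert $\zeta_s$ in the definition of $\Gamma[B]$ and
Fourier transform in $\vec x$:
\[
\liminf s^{3/2}\Gamma[B]\ge\sum_{i<j}\int dy\int\frac{d\vec k}{(2\pi)^3}
\Big[2k^2\,c^{ij}_{\alpha\beta}\,\tilde p_{\alpha\beta}\,
{\rm Re}\,\tilde\Lambda_{ij}
-\tfrac12k^2(k^4+1)\,|\tilde\Lambda_{ij}|^2\Big].
\]
The right hand side is concave in the $\Phi_{ij}$ and invariant under the
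permutations, so the symmetry imposed on the $\Phi_{ij}$ does not lower its
supremum. The available $\tilde\Lambda_{ij}$ are dense in
$L^2(O_{ij}\times\mathbb R^3)$ with weight $k^2(k^4+1)$, and $c^{ij}$
vanishes almost everywhere outside $O_{ij}$. We may therefore let
$\tilde\Lambda_{ij}$ tend to
$2c^{ij}_{\alpha\beta}\tilde p_{\alpha\beta}/(k^4+1)$, which belongs to that
space. By eq.~(\ref{pair}) the right hand side then tends to
$2\sqrt2\,\pi I$, in agreement with the upper bound.

\medskip
{\it (e) Two electrons.} Let $\langle\ ,\ \rangle_\rho$ be the scalar product
with weight $\rho$, and let $h=-(2\rho)^{-1}\nabla\cdot\rho\nabla$ be the
operator of the form $\frac12\int\rho|\nabla v|^2$. This is the KS
Hamiltonian, measured from its lowest level, with the orbital factored out.
Accordingly
$\langle v,\chi_{KS}v\rangle=-2\langle v,h(h^2+s^2)^{-1}v\rangle_\rho$, whose
modulus is at most $\langle v,v\rangle_\rho/s$. If $K_{KS}$ is finite, then
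$n/\rho$ has finite norm, and
\begin{equation}
K_{KS}(s)=\frac14\int\rho\,\Big|\nabla\frac n\rho\Big|^2d\vec r
+\frac{s^2}2\Big\langle\frac n\rho,\,h^{-1}\frac n\rho\Big\rangle_\rho .
\label{KS2}
\end{equation}
For a deformation (\ref{def}) we have $n/\rho=2h\theta$, and the second term
is $s^2\int\rho u^2$. Thus $\Gamma_{KS}=0$, provided that the first term is
finite. To see that it is, apply the Harnack inequality and the interior
gradient estimate \cite{GT} to the positive solution $\Xi$ of
eq.~(\ref{Xi}), on balls of radius $(1+|X|)^{-l}$ with $l$ large. This shows
that $\nabla\ln\Psi$ is polynomially bounded. The Schwarz inequality gives
\[
\rho\,\big(|\nabla\nabla\ln\rho|^2+|\nabla\ln\rho|^4\big)\le
C\int\big(|\nabla\nabla\Psi|^2+\Psi^2|\nabla\ln\Psi|^4\big)\,d\vec r_2,
\]
and the right hand side is integrable against any polynomial. Since
$n/\rho=-\nabla\cdot\vec u-\vec u\cdot\nabla\ln\rho$, the first term of
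eq.~(\ref{KS2}) is finite. Equation~(\ref{key}) is now proved in all cases.

Finally, let $g\in{\cal Q}$ satisfy eq.~(\ref{two}), with
$f=A^{-1}g=\hat\theta\Psi$ and no regularity assumed for $\theta$. Away from
the Coulomb singularities $\nabla^2f=2{\cal V}f-2g$ is locally in $H^1$, so
$f$ is locally in $H^3$. In the same region $\Psi$ is positive and locally in
$W^{3,p}$ for all finite $p$. Hence $\theta$ is locally in $H^3$ away from
the nuclei. On the support of the trial function $\zeta_s$ of
eq.~(\ref{trial}), which avoids the nuclei, we have $g=-D\Psi$. For
$\zeta=\zeta_s$ both sides of eq.~(\ref{comm}) are continuous in the local
$H^3$ norm of $\theta$. This follows from eq.~(\ref{reg}), from the
boundedness of $\Psi$ and $\nabla\Psi$, and from the fact that this norm
bounds $\sup|\vec u|$. By approximation with smooth functions,
eq.~(\ref{comm}) holds for our $\theta$, and so
$\langle\zeta_s,S\Psi\rangle=0$.

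We multiply this equation by $s^{3/2}$ and let $s\to\infty$, recalling that
$\zeta_s=O(s^{-1/2})$. The term of $S\Psi$ with third derivatives of $\theta$
has $L^1$ norm $O(s^{-3/2})$ on the tube, and contributes $O(s^{-1/2})$. The
nonsingular part of $\nabla\nabla\Psi$ has $L^2$ norm $O(s^{-1/2})$ on the
tube, by Hardy's inequality, and $e(\vec r_i)$ has $L^2$ norm $O(s^{-3/4})$
there. Their product contributes $O(s^{-1/4})$. In the singular terms we
write
$\vec u(\vec r_1)-\vec u(\vec r_2)
=\int_{-1/2}^{1/2}e(\vec R+\lambda\vec r)\cdot\vec r\,d\lambda$, and use the
convergence of $e(\vec R+\lambda\vec r)$ to $e(\vec R)$ in the local $L^1$
norm as $\vec r\to0$. The limit is therefore the right hand side of
eq.~(\ref{l1}), which must vanish for every $\Phi_{12}$. Since $\Psi_{12}>0$,
this means that $e_{\alpha\beta}(\vec R)\,\tilde p_{\alpha\beta}(\vec k)=0$
for almost all $\vec R$ and all $\vec k\ne0$. Averaging the square over
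directions gives $Q(e)=0$, and hence $e=0$. The complement of the nuclei is
connected, so $\theta$ is a linear function plus a constant, as was claimed
after eq.~(\ref{two}).

\begin{thebibliography}{99}

\bibitem{RG} E. Runge and E. K. U. Gross, Phys. Rev. Lett. {\bf 52}, 997
(1984).

\bibitem{Reviews} L. Lacombe and N. T. Maitra, arXiv:2302.11366;
N. T. Maitra, arXiv:2611.00377; \'E. Canc\`es, T. Duez, J. van Gog,
A. B. Lauritsen, M. Lewin, J. Oldenburg and J. Toulouse, arXiv:2611.21431.

\bibitem{V95} G. Vignale, Phys. Rev. Lett. {\bf 74}, 3233 (1995),
arXiv:cond-mat/9412100. For the resulting sum rule on $f_{xc}$ see
G. Vignale, Phys. Lett. A {\bf 209}, 206 (1995).

\bibitem{Dobson} J. F. Dobson, Phys. Rev. Lett. {\bf 73}, 2244 (1994).

\bibitem{VK} G. Vignale and W. Kohn, Phys. Rev. Lett. {\bf 77}, 2037 (1996);
G. Vignale, C. A. Ullrich and S. Conti, Phys. Rev. Lett. {\bf 79}, 4878
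(1997).

\bibitem{Comoving} J. F. Dobson, M. J. B\"unner and E. K. U. Gross, Phys.
Rev. Lett. {\bf 79}, 1905 (1997); I. V. Tokatly, Phys. Rev. B {\bf 71},
165105 (2005); Y. Kurzweil and R. Baer, arXiv:0708.0575.

\bibitem{NTPV} V. U. Nazarov, I. V. Tokatly, S. Pittalis and G. Vignale,
Phys. Rev. B {\bf 81}, 245101 (2010).

\bibitem{NVC} V. U. Nazarov, G. Vignale and Y.-C. Chang, Phys. Rev. Lett.
{\bf 102}, 113001 (2009).

\bibitem{GL} A. J. Glick and W. F. Long, Phys. Rev. B {\bf 4}, 3455 (1971).

\bibitem{GK} E. K. U. Gross and W. Kohn, Phys. Rev. Lett. {\bf 55}, 2850
(1985).

\bibitem{NCT} R. Nifos\`{\i}, S. Conti and M. P. Tosi, Phys. Rev. B {\bf 58},
12758 (1998).

\bibitem{Contact} J. C. Kimball, Phys. Rev. A {\bf 7}, 1648 (1973);
J. Hofmann, M. Barth and W. Zwerger, Phys. Rev. B {\bf 87}, 235125 (2013).

\bibitem{TR} E. Taylor and M. Randeria, Phys. Rev. A {\bf 81}, 053610 (2010);
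T. Enss, R. Haussmann and W. Zwerger, Ann. Phys. (N.Y.) {\bf 326}, 770
(2011).

\bibitem{Cusps} Z.-H. Yang, N. T. Maitra and K. Burke, Phys. Rev. Lett.
{\bf 108}, 063003 (2012); S. Fournais, J. Lampart, M. Lewin and
T. \O stergaard S\o rensen, Phys. Rev. A {\bf 93}, 062510 (2016).

\bibitem{Levy} M. Levy, Proc. Natl. Acad. Sci. USA {\bf 76}, 6062 (1979).

\bibitem{TGVT} J. Tao, X. Gao, G. Vignale and I. V. Tokatly, Phys. Rev. Lett.
{\bf 103}, 086401 (2009).

\bibitem{Mori} H. Mori, Prog. Theor. Phys. {\bf 33}, 423 (1965).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels,
{\it Regular Variation} (Cambridge University Press, Cambridge, 1987),
Sec.~1.7.

\bibitem{FHHS} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and
T. \O stergaard S\o rensen, Commun. Math. Phys. {\bf 289}, 291 (2009).

\bibitem{Zhislin} G. M. Zhislin, Trudy Moskov. Mat. Obshch. {\bf 9}, 81
(1960).

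\bibitem{HHS} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and
T. \O stergaard S\o rensen, Ann. Henri Poincar\'e {\bf 2}, 77 (2001).

\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973); S. Agmon, {\it Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations} (Princeton University Press, Princeton,
1982).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983),
Chaps.~8 and 9.

\end{thebibliography}

\end{document}
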